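\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Open Problem}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\tm}{{\mathbf t}}
\title{The least factor complexity of a square-free word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $\TT$ be the fixed point of the morphism sending $0$ to $012$, $1$ to $02$, and $2$ to $1$. This word is square-free, and its number of factors of length $n$ oscillates between $3n$ and $10n/3$. Shallit and Shur conjectured that no infinite ternary square-free word has fewer factors of any length. We show that their conjecture is false, but that both extremes of the oscillation are optimal: every infinite square-free word, over any finite alphabet, has factor complexity $p(n)\ge 3n$ for all $n$, and satisfies $\limsup p(n)/n\ge 10/3$.
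\end{abstract}

\section{Introduction}

The factor complexity $p(n)$ of an infinite word counts its factors of length $n$. Morse and Hedlund \cite{mh} showed that $p(n)\ge n+1$ unless the word is eventually periodic. Stronger restrictions on repetitions force more factors, and Shallit and Shur \cite{ss} began a systematic study of the following question:

\begin{quote}
Given a class of power-free infinite words, how small can the factor complexity of a member be?
\end{quote}

A word has \emph{minimum complexity} in a class if no member has fewer factors of any length. Shallit and Shur showed that the Thue--Morse word has minimum complexity among binary overlap-free words. They found the minimum $6n-6$ for ternary square-free words whose set of factors is closed under permuting the letters. Without this symmetry, they showed that the ternary Thue word $\TT$ is essentially the only candidate, and conjectured the following.

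\begin{conjecture}[\cite{ss}]\label{conj}
The word $\TT$ has minimum complexity among infinite ternary square-free words.
\end{conjecture}

One can also fix the complexity and minimize the critical exponent. This was done for complexity $n+1$ by Carpi and de Luca \cite{cdl}, for $2n$ by Shallit and Shur \cite{ss}, and for $2n+1$ by Currie \cite{currie}. In the last case the answer is $2.4808\cdots$, so such words contain squares. This leaves a gap below the complexity of $\TT$.

In the present paper we close the gap. The least number of length-$n$ factors in an infinite square-free word is exactly $3n$, and three letters suffice to come within a constant of it. Conjecture~\ref{conj} therefore fails, for a simple reason: a uniform morphism can move the lengths at which the complexity is low. The harder result is that the conjecture is true asymptotically. The \emph{linear growth constant} $\limsup p(n)/n$ of a square-free word is never less than $10/3$, its value for $\TT$.

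We follow the plan of Currie \cite{currie}. He splits into cases according to which factors are omitted, until the word can be parsed into a few blocks. Prefix, suffix and length relations among the blocks then force a morphic structure, and letter frequencies carry the extremal constant over to the given word. Structure theorems of this kind have also been proved for rich words \cite{cmr,dmp}.

Our hypothesis says nothing about short factors, so a backtrack search is not available. We run the case analysis on a Rauzy graph \cite{rauzy} of arbitrary order instead, with the lengths as unknowns. The graph records the common prefixes and suffixes of the blocks, and splitting it takes the place of desubstitution. The evolution of Rauzy graphs is a classical tool \cite{rauzy,rote,leroy}, and we use it together with Cassaigne's formula \cite{cassaigne}. All cases are handled by hand.

\section{Word preliminaries}

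Alphabets are finite. A \emph{square} is a non-empty word $vv$, and an \emph{overlap} is a word $avava$ with $a$ a letter. A word is \emph{square-free} or \emph{overlap-free} if it has no such factor. Every binary word of length 4 contains a square.

An infinite word is \emph{uniformly recurrent} if each factor occurs with bounded gaps. For every infinite word there is a two-sided uniformly recurrent word all of whose factors are factors of the given word \cite{furstenberg}. Lower bounds on complexity thus need only be proved for such words.

Let $\tm$ be the Thue--Morse word. Every infinite binary overlap-free word contains all factors of $\tm$ (see \cite{ss}). Since $\tm$ is fixed by a primitive morphism, each factor has a frequency, approached uniformly over long factors \cite{queffelec}. The word $\TT$ arises from $\tm$ by coding consecutive pairs, with $01\mapsto0$, $10\mapsto2$ and $00,11\mapsto1$. For $n\ge2$ this gives (see \cite{brlek,ss})
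\[
p_\TT(n)=p_\tm(n+1)=\begin{cases}4n-2^i,&2^i\le n\le3\cdot2^{i-1},\\ 2n+2^{i+1},&3\cdot2^{i-1}\le n\le2^{i+1}.\end{cases}
\]
Thus $3n\le p_\TT(n)\le10n/3$, with equality at $n=2^i$ and $n=3\cdot2^{i-1}$ respectively.

The next lemma goes back to Thue \cite{thue}; see also \cite{ss}. We quote part (a), and include a proof of part (b) in Section~\ref{proofs}.

\begin{lemma}[Thue's Lemma]\label{thue}
Consider a uniformly recurrent ternary square-free word.
\begin{enumerate}
\item[(a)] It contains all words $ab$ and $abc$ with $a,b,c$ distinct letters.
\item[(b)] It omits at most two of the six words $aba$. If it omits two, then for some naming of the letters they are $\{aba,cbc\}$, $\{aba,bab\}$ or $\{aba,aca\}$.
\end{enumerate}
\end{lemma}

Write $s(n)=p(n+1)-p(n)$. The \emph{extension graph} of a factor $v$ is the bipartite graph on its left and right extension letters, with an edge from $a$ to $b$ when $avb$ is a factor. Let $m(v)$ be its number of edges, minus its number of vertices, plus 1. Cassaigne's formula \cite{cassaigne} states that
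\begin{equation}\label{cass}
s(n+1)-s(n)=\sum_{|v|=n}m(v).
\end{equation}

\section{Main Theorem}

\begin{theorem}[Main Theorem]\label{main}
Let $\uu$ be an infinite square-free word. Then
\begin{enumerate}
\item[(a)] $p(n)\ge3n$ for every $n$;
\item[(b)] $\limsup p(n)/n\ge10/3$.
\end{enumerate}
\end{theorem}

The word $\TT$ shows that (b) is sharp. Part (a) is sharp at every length.

\begin{theorem}\label{sharp}
For each $n\ge1$, some infinite square-free word on at most six letters has $p(n)=3n$. There is a constant $K$ such that for each $n$, some infinite ternary square-free word has $p(n)\le3n+K$. Consequently no ternary square-free word has minimum complexity, and Conjecture~\ref{conj} is false.
\end{theorem}

\begin{proof}
Let $v$ be a square-free word of length $n-1$ over $\{3,4,5\}$, and replace each letter $a$ of $\TT$ by $va$. A square in the result would contain a letter of $\TT$. Its period would then be a multiple of $n$, giving a square in $\TT$. Each length-$n$ factor contains exactly one letter of $\TT$, and is determined by that letter and its position. Thus $p(n)=3n$.

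Brandenburg \cite{brandenburg} gave a uniform morphism $h$ from six letters to three which maps square-free words to square-free words. Let its images have length $k$. Given $n$, put $M=\lceil n/k\rceil+1$ and apply $h$ to the word just constructed for length $M$. A length-$n$ factor starts at one of $k$ positions in the image of a length-$M$ factor, so $p(n)\le3kM<3n+6k$.

Finally, $p(n)-3n$ is unbounded for $\TT$, and by Theorem~\ref{main}(b) for every square-free word.
\end{proof}

Part (b) of the main theorem comes from a structure theorem. A \emph{marking} of a two-sided word $\uu$ is a sequence of positions $\cdots\le i_0\le i_1\le\cdots$, unbounded in both directions, with labels $x_j$, such that for some $K$:
\begin{itemize}
\item the labelled marks at a position are determined by the letters of $\uu$ within distance $K$;
\item the distance $i_{j+1}-i_j$ is determined by $x_{j-K}\cdots x_{j+K}$.
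\end{itemize}
It is a \emph{Thue--Morse marking} if the labels spell a binary overlap-free word.

\begin{remark}\label{relabel}
Suppose that the labels spell a ternary square-free word omitting $aba$ and $cbc$. Then $a$ and $c$ alternate when the $b$'s are ignored. Replace each $b$ by the preceding label. Pairs of consecutive new labels determine the old ones, so an overlap in the new labels would give a square in the old. We obtain a Thue--Morse marking.
\end{remark}

\begin{theorem}[Structure Theorem]\label{structure}
Let $\uu$ be two-sided, uniformly recurrent and square-free. Either $p(n)\ge10n/3$ for infinitely many $n$, or $\uu$ has a Thue--Morse marking.
\end{theorem}

\begin{lemma}[Transfer Lemma]\label{transfer}
If a uniformly recurrent word has a Thue--Morse marking, then $\limsup p(n)/n\ge10/3$.
\end{lemma}

\begin{proof}[Proof of main theorem]
We may take $\uu$ to be two-sided and uniformly recurrent. We have $p(1)\ge3$. If $s(n)\le2$, then $p(n+1)\ge3(n+1)$ by Lemma~\ref{three} below. If $s(n)\ge3$, the same inequality follows from $p(n)\ge3n$. This proves (a) by induction. Part (b) follows from the structure theorem and the transfer lemma.
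\end{proof}

\section{Square-free words and their graphs}

From now on $\uu$ is two-sided, uniformly recurrent and square-free. Fix $n\ge1$ and put $N=n+1$.

The \emph{Rauzy graph} of order $n$ has the length-$n$ factors as vertices. Each length-$N$ factor is an edge from its prefix to its suffix, and we give it length $1/N$. Replace each vertex by a binary tree collecting the incoming edges, followed by one edge, followed by a binary tree leading to the outgoing edges. The new edges have length 0. Then erase all vertices with only two edges, adding lengths. Call the result $\Gamma$; it depends on the choice of trees.

Each vertex of $\Gamma$ is a \emph{join} (two edges in, one out) or a \emph{fork} (one in, two out). There are $s=s(n)$ of each, and the total length is $L=p(N)/N$. The word $\uu$ traces a walk using every edge, and a path is \emph{legal} if it occurs in this walk. In formulas a path stands for its length. A path $u$ spells a word of $n+Nu$ letters.

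An edge from a join to a fork is a \emph{stem}, and an edge from a fork to a join is an \emph{arc}. Arcs of $\Gamma$ have positive length. The remaining edges gather the arcs entering each stem into a binary tree, and the arcs leaving it into another. A graph with $k$ stems has $s+k$ arcs. We record a stem by its two trees, with the entering side on the left. For example, the two graphs with $s=2$ and one stem have the \emph{shapes}
\[
Z=[z,(x,y)\mid x,(y,z)],\qquad Z'=[x,(y,z)\mid x,(y,z)].
\]
We often name a path by the arcs it uses. Reading $\uu$ backwards gives the \emph{mirror} graph, with the two sides of each bracket exchanged.

A legal path $u$ from a join to a fork is \emph{bispecial}. Define $\mu(u)$ as we defined $m(v)$, using the legal extensions of $u$ by one edge on each side. We call $u$ \emph{strong}, \emph{neutral} or \emph{weak} as $\mu(u)$ is $1$, $0$ or $-1$. For a stem, this means that four, three or two of the pairs (entering edge, leaving edge) are legal. By inclusion--exclusion over the two trees, $m(v)$ is the sum of $\mu(u)$ over the bispecial paths spelling $v$. For $t\ge0$ a multiple of $1/N$, put $P(t)=p(N+Nt)/N$. Summing (\ref{cass}) twice gives
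\begin{equation}\label{P}
P(t)=L+st+\sum_u\mu(u)\max(t-u,0).
\end{equation}

To \emph{split} a stem $w$, delete it with its two ends. Prolong each edge that entered $w$ by the length of $w$, and end it at a new fork. Likewise prolong each leaving edge backwards, and start it at a new join. For each legal pair, add an edge of length $-w$ from the corresponding fork to the corresponding join. Then erase vertices with only two edges. A \emph{scheme} is any graph obtained from $\Gamma$ by zero or more splittings.

The walk lifts to the split graph. Every bispecial path there is a bispecial path of the old graph, with the same length and the same $\mu$. Apart from $w$, no strong or weak path is lost. In particular, only arcs can have negative length. The number $s$ grows by $\mu(w)$, and $L$ drops by $\mu(w)w$. So on the right of (\ref{P}), the term $\mu(w)\max(t-w,0)$ is replaced by $\mu(w)(t-w)$.

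Call a scheme \emph{exact} if (\ref{P}) holds for all $t$. Call it \emph{valid from $t_0$} if (\ref{P}) holds with $\ge$ for $t\ge t_0$. Splitting a neutral stem, or a stem of length 0, preserves exactness. Any splitting preserves validity from $t_0$, unless the stem is weak and longer than $t_0$.

\begin{remark}\label{rule}
Suppose that $[A,B\mid C,D]$ is a neutral stem and $(B,C)$ is its illegal pair. Splitting creates one new arc $\nu$, of length at most 0. If $A$ is a tree with several leaves, we get a stem $[A\mid C,\nu]$. If $A$ is a single arc, its leaf in a leaving tree is replaced by $(C,\nu)$. In the same way, either we get a stem $[B,\nu\mid D]$, or the leaf $D$ of an entering tree is replaced by $(B,\nu)$. Surviving arcs keep their lengths.
\end{remark}

We defer the proofs of the lemmas of this section. Square-freeness enters through the first one.

\begin{lemma}[Gap Lemma]\label{gap}\leavevmode
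\begin{enumerate}
\item[(a)] In any scheme, if $u$ is bispecial and $uvu$ is legal, then $v\ge1$.
\item[(b)] In any scheme, if two distinct legal paths lead from the same fork to the same join, the longer has length at least $1$.
\item[(c)] In $\Gamma$, let $v'\le v<1$ be distinct paths with the same ends, where $v'$ may be empty. Then $v$ is illegal and $v>v'+1/2$. In particular, cycles are longer than $1/2$, and legal closed paths have length at least $1$.
\end{enumerate}
\end{lemma}

An arc is \emph{long} if its length is at least 1, and \emph{short} otherwise. By (a), the sequence of arcs in the walk is square-free, and $uau$ is illegal when $a$ is short and $u$ is bispecial. A \emph{loop}, meaning an arc from the end of a stem to its start, is long, and that stem is not strong. By (b), the longer of two parallel arcs is long.

\begin{lemma}\label{three}
If $s(n)\le2$, then $s(n)=2$ and $L\ge3$.
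\end{lemma}

This is all that Theorem~\ref{main}(a) needs. For the structure theorem we use the following shapes, which have $s=3$ and one stem:
\begin{align*}
S_1&=[c,(d,(a,b))\mid a,(b,(c,d))],& X&=[(a,c),(b,d)\mid a,(b,(c,d))],\\
S_2&=[c,(b,(a,d))\mid a,(b,(c,d))],& Y&=[(a,c),(b,d)\mid (a,b),(c,d)],\\
S_3&=[b,(c,(a,d))\mid a,(b,(c,d))].
\end{align*}
We also use the shape $W$, with the two stems
\[
w_1=[d,(l,c)\mid b,(l,a)],\qquad w_2=[a,b\mid c,d].
\]
A \emph{triangle} has three stems $w_0,w_1,w_2$, and one arc $e_{ij}$ from $w_i$ to $w_j$ for each $i\ne j$. We name its paths by the indices of their stems.

\begin{lemma}[Deletion Lemma]\label{deletion}\leavevmode
\begin{enumerate}
\item[(a)] Let $q,f,g,x,y,z$ be edge-disjoint paths of $\Gamma$ arranged as in shape $Z$. Here $q$ plays the stem, $f$ leads from $q$ to $y$ and $z$, and $g$ leads from $x$ and $y$ to $q$. Suppose that $x,y,z$ are legal, $f+z\ge1$ and $x+g+q\ge1$. Consider the conditions
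\begin{gather*}
\text{\rm(i) }\max(x,f+y)\ge1,\qquad\text{\rm(ii) }\max(z,y+g)\ge1,\\
\text{\rm(iii) }\max(y,z+q+x)\ge1.
\end{gather*}
If {\rm(i)} holds together with {\rm(ii)} or {\rm(iii)}, the six paths have total length at least $5/2$.
\item[(b)] Let $s=3$. Suppose that deleting an arc $a$ from $\Gamma$ leaves a strongly connected graph with just three cycles, all through one stem $w$, and all legal when read from $w$ to $w$. Then $L-a\ge5/2$. The same holds for every arc of a scheme of shape $Y$ whose stem has length $0$.
\end{enumerate}
\end{lemma}

By the gap lemma, (i), (ii) and (iii) hold when $fy$, $yg$ and $zqx$, respectively, are legal. The mirror form of (a) assumes $x+g\ge1$, $f+z+q\ge1$, condition (ii), and one of (i) and (iii).

Call $n$ \emph{large} if $p(m)<10m/3$ for all $m\ge n$. Then $P(t)<\frac{10}{3}(1+t)$ for all $t$. Write $\eta=L-3$. By Theorem~\ref{main}(a), an exact scheme of large order has $0\le\eta<1/3$. \emph{In the next four lemmas, $n$ is large.}

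\begin{lemma}[Weak Path Lemma]\label{weak}
An exact scheme with $s=3$ and a strong stem of length $0$ has a weak path shorter than $1/2-\eta$.
\end{lemma}

\begin{lemma}[Triangle Lemma]\label{triangle}
Suppose that a triangle has only short arcs and is valid from $t_0$, where $t_0\le w_i+e_{ij}+w_j$ for all $i\ne j$. Then $\uu$ has a Thue--Morse marking.
\end{lemma}

\begin{lemma}[Three Arc Lemma]\label{threearc}
Suppose that $\Gamma$ has shape $Z'$, or that some scheme of shape $Z$ is valid from $1$. Then $\uu$ has a Thue--Morse marking.
\end{lemma}

\begin{lemma}[Four Arc Lemma]\label{fourarc}
The word $\uu$ has a Thue--Morse marking if either of the following holds.
\begin{enumerate}
\item[(a)] Some scheme of shape $S_1$ has only short arcs.
\item[(b)] Some exact scheme with $s=3$ has a single stem, which is strong and of length $0$, and the scheme has shape $Y$ or has only short arcs.
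\end{enumerate}
\end{lemma}

\section{Proof of the structure theorem}

Suppose that $p(m)<10m/3$ for all but finitely many $m$. Then all sufficiently big $n$ are large, and $s(n)\le3$ infinitely often. A case is \emph{resolved} when we reach a contradiction or a Thue--Morse marking. There are three main cases.

\subsection*{Case 1: For some large $n$, $s(n)=3$ and the extension graph of a length-$n$ factor has a cycle}

Take an edge of this cycle. Choose the two trees at this factor so that the two letters of that edge are separated from the others at the roots. Then $\Gamma$ has a strong stem $w$ of length 0.

We use two observations repeatedly. First, $L<7/2$. If deleting an arc leaves length at least $5/2$, then that arc has length at most $1/2+\eta$, and is short. The second observation is the following.

\begin{itemize}
\item[($*$)] \emph{If splitting one weak stem $w'$, and possibly one neutral stem, leaves $w$ as the only stem, then the case is resolved.}
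\end{itemize}
Indeed, the new scheme has $s=2$, and has shape $Z$ because $w$ is strong. By Thue's lemma, its bispecial paths using no arc are not weak. The others contain a legal cycle, and have length at least 1. The weak path lemma therefore gives $w'<1/2$, and the three arc lemma applies.

\medskip\noindent\textbf{Case 1.1: One stem.} All arcs are short by Lemma~\ref{deletion}(b), so the four arc lemma applies.

\medskip\noindent\textbf{Case 1.2: Three stems.} Contracting the stems gives a strongly connected digraph on three vertices, with all in-degrees and out-degrees 2. There are five such digraphs. We first dispose of the four which are not triangles.

\begin{itemize}
\item With three loops, or with three pairs of parallel arcs, there are three long arcs and a cycle avoiding them. So $L>7/2$.
\item With two loops, $w$ is the third stem. The two 2-cycles through $w$ are legal, so $L\ge4$.
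\item With one loop, say at $w_0$, the other arcs are $h$ from $w_0$ to $w_1$, parallel arcs $a\le b$ from $w_1$ to $w_2$, $c$ from $w_2$ to $w_1$, and $d$ from $w_2$ to $w_0$. By mirror symmetry, let $w=w_1$. Then $ca$ is legal, so the loop, the arc $b$ and the cycle $ca$ contribute at least 3 to $L$. Hence the path $dh$ is shorter than $1/2$. By Lemma~\ref{gap}(c), $c$ is long. Now the loop, $b$, $c$ and the cycle $adh$ give $L>7/2$.
\end{itemize}

So $\Gamma$ is a triangle. If its arcs are short, the triangle lemma applies. Otherwise let $e_{10}$ be long. The rest of $\Gamma$ has length less than $5/2$, and is arranged as in Lemma~\ref{deletion}(a), with
\[
q=w_2,\quad f=e_{20}w_0,\quad g=w_1e_{12},\quad x=e_{21},\quad y=e_{01},\quad z=e_{02}.
\]
The paths $fy$, $yg$ and $zqx$ are $201$, $012$ and $021$. By mirror symmetry, $w$ is $w_0$ or $w_2$. Then $202$ is legal, or $020$ is legal and $q=0$. Either way $f+z\ge1$. Since $xgq$ is a cycle, $y$ must be short. Therefore $1010$ is illegal.

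If $w=w_2$, then $121$ and $021$ are legal, and so is $201$ or $012$. This contradicts Lemma~\ref{deletion}(a) or its mirror form.

If $w=w_0$, then $201$ and $101$ are legal, and hence so is $012$. By Lemma~\ref{deletion}(a), both $121$ and $212$ are illegal. Split $w_1$ and $w_2$. If both are neutral, we get an exact scheme of shape $Y$, and the four arc lemma applies. If just one is weak, use ($*$). If both are weak, we get a scheme with only two arcs, which is impossible.

\medskip\noindent\textbf{Case 1.3: Two stems.} There are five arcs. Let $w_1$ be the stem with three entering arcs. In the first three subcases it also has three leaving arcs. In the last two it has two.

\medskip\noindent\emph{Case 1.3.1: The stem $w_2$ has a loop $l$.} Then $w=w_1$. If $w_2$ is weak, use ($*$). Otherwise its only illegal pair is $ll$, and deleting $l$ leaves three legal cycles. This makes $l$ short, a contradiction.

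\medskip
In the next two subcases $w_2=[a,b\mid c,d]$, and one arc $l$ goes from $w_1$ to $w_1$.

\medskip\noindent\emph{Case 1.3.2: The arcs $a,b$ or the arcs $c,d$ are parallel.} By symmetry, let $a\le b$ be parallel, so that $b$ is long. If $c,d$ are also parallel, then $l$ is a loop and $L>7/2$. So let $w_1=[d,(l,c)\mid l,(a,b)]$.

Deleting $b$ leaves the arrangement of Lemma~\ref{deletion}(a), with $q=w_1$, $x=l$, $y=c$, $z=d$, and $f$ running through $a$ and $w_2$. Lemma~\ref{gap}(a) gives $x+g\ge1$. Since $w$ is strong, one of $ad$, $da$ and $db$ is legal, and hence one of $ad$, $da$ and $bdb$ is legal. In each case $f+z+q\ge1$. Condition (ii) holds. If $dl$ is legal, (iii) holds. Otherwise $cl$ is legal, so $l$ is long and (i) holds. The mirror form of the lemma gives $L\ge7/2$.

\medskip\noindent\emph{Case 1.3.3: The graph $\Gamma$ has shape $W$.} Let $f$ be the edge leading to $(l,a)$, and $g$ the edge coming from $(l,c)$.

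Suppose that $w_2$ is strong. Deleting any one of $a,b,c,d$ leaves three legal cycles, so each of these arcs has length at most $1/2+\eta$. The gap lemma gives $f+a\ge1$, $c+g\ge1$ and $b+w_2+d\ge1$. Hence each of $f$, $g$, $bw_2$ and $w_2d$ has length at least $1/2-\eta$. Every bispecial path other than a stem contains one of these. By the weak path lemma, $w_1$ is weak, and so $w=w_2$. If $db$ were legal, then $d$ and $b$ would always occur together as $db$, and $bd$ would extend to $dbdb$. Thus $db$ is illegal. Splitting $w_1$ then leaves $w_2$ as the only stem, and ($*$) applies.

Suppose that $w_2$ is not strong, so that $w=w_1$. If $w_2$ is weak, use ($*$). If it is neutral, split it. The resulting exact scheme has one stem. Its arcs are $l$, the new arc, and the two arcs of the illegal pair. Deleting either of the last two from $\Gamma$ leaves three legal cycles, so both are short. Deleting $l$ leaves the parallel paths $b$ and $fa$, the parallel paths $d$ and $cg$, and a cycle through the shorter path of each pair. These have total length more than $5/2$, so $l$ is short too. The four arc lemma applies.

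\medskip\noindent\emph{Case 1.3.4: Parallel arcs $a\le b$ go from $w_1$ to $w_2$, and three arcs $x,y,z$ go back.} Put $q=w_1aw_2$. Deleting the long arc $b$ leaves shape $Z'$ or $Z$, with $q$ as its stem.

In shape $Z'$, two applications of Lemma~\ref{gap}(b) give disjoint paths of length at least 1, and a cycle remains. So $L>7/2$.

In shape $Z$, one of $ax$, $xa$ and $bxb$ is legal, so $x+g+q\ge1$. Similarly $f+z+q\ge1$. By Lemma~\ref{gap}(b), one of $x+g$ and $f+z$ is at least 1. Conditions (i) and (ii) hold, so again $L\ge7/2$.

\medskip\noindent\emph{Case 1.3.5: Arcs $l$ and $l'$ return to $w_1$ and $w_2$, an arc $k$ goes from $w_1$ to $w_2$, and arcs $c,d$ go back.} By mirror symmetry, let $w=w_1$. Then $l$ is not a loop, so we may write $w_1=[d,(l,c)\mid l,k]$. As $w$ is strong, $cl$ and $dk$ are legal. In particular, $l$ is long.

If $l'$ is long, then $l$, $l'$, the longer of the parallel paths through $c$ and $d$, and the remaining cycle give $L>7/2$. So $l'$ is short. It therefore leaves from the same fork as one of $c,d$, and it can only be followed by the other.

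Deleting $l$ leaves the arrangement of Lemma~\ref{deletion}(a), with $q=w_2$, $z=l'$ and $g=w_1k$. The path $y$ runs through the arc sharing a fork with $l'$, and $x$ through the other one. We have $f+z\ge1$, and (i) and (iii) hold. So $L\ge7/2$ unless $x+g+q<1$. This requires that $x$ runs through $c$, and that $ck$ and $kc$ are both illegal. The walk is then a concatenation of the blocks $kd$, $kdl$ and $kl'cl$. By Thue's lemma it contains $kd\cdot kdl$, which begins with a square.

\subsection*{Case 2: $s(n)\le2$ for infinitely many $n$}

Since $p(n)\ge3n$, we can choose a large $n$ with $s(n)=2<s(n+1)$. If $\Gamma$ has one stem, the three arc lemma applies.

If $\Gamma$ has two stems, each with a loop, mark the passages through the stems and label each by its stem. An overlap in the labels would be a square in the arcs, so this is a Thue--Morse marking.

Otherwise the stems are $[c,d\mid a,b]$ and $[a,b\mid c,d]$. Since $s(n+1)>s(n)$, one of them, say $w'$, is strong and of length 0. The other, $w$, is not weak, since splitting it would leave two arcs.

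If $w$ is neutral, splitting it gives an exact scheme of shape $Z$, and the three arc lemma applies. If $w$ is strong and of length 0, splitting $w'$ gives an exact scheme of shape $Y$, and the four arc lemma applies. If $w$ is strong and of positive length, note that all bispecial paths other than the stems are longer than $w$. By (\ref{P}), the order $n'=n+Nw$ has $s(n')=3$ and $s(n'+1)=4$. By (\ref{cass}), we are in Case 1.

\subsection*{Case 3: Neither of the above}

For large $n$ with $s(n)=3$, the extension graphs are now forests, so $s(n+1)\le3$. Hence from some point on, $s(n)=3$ and all extension graphs are trees.

We claim that for big enough $n$ all bispecial paths are neutral. (Compare Dolce and Perrin \cite{dp}.) Call a factor \emph{left special} if it has at least two left extensions. In a tree with $k$ left letters, the numbers $\deg b-1$, over the right letters $b$, sum to $k-1$. Thus every long left special factor has a left special extension to the right. The number of left special factors of each length is therefore non-decreasing, and it is at most 3. Once it is constant, that extension is unique, so some right letter $b$ is adjacent to all left letters. Symmetrically, some left letter $a$ is adjacent to all right letters. Every edge of the tree then meets $a$ or $b$. A bispecial path has an entering branch avoiding $a$ and a leaving branch avoiding $b$, so it is not strong. The values of $\mu$ for a given factor sum to 0, so none is weak either.

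Fix such a large $n$. Split stems until all stems are longer than some $M$. An arc of $\Gamma$ that survived would always be followed by the same path of length more than $M$. For big $M$ this is impossible, as $\uu$ is uniformly recurrent and not periodic. So all arcs are new, and have length at most 0. Next choose one stem, and split the others until it alone is left. This ends because only finitely many legal paths avoid it.

This scheme, and every scheme obtained from it, has only short arcs. It has no loop and no parallel arcs. Up to mirror symmetry, its shape is therefore $S_1$, $S_2$, $S_3$, $X$ or $Y$. Shape $S_1$ is resolved by the four arc lemma. We reduce the others in turn, using Remark~\ref{rule}.

\medskip\noindent\emph{Shape $S_3$.} Since $b$ is short, the illegal pair is $(b,(b,(c,d)))$. Splitting gives $[c,(d,(b,\nu))\mid\nu,(b,(c,d))]$, which is $S_1$.

\medskip\noindent\emph{Shape $X$.} Since $a$ is short, the illegal pair is $((a,c),a)$. Splitting gives shape $W$. With the names used for $W$, consider the illegal pair at $w_1$.
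\begin{itemize}
\item If it is $(d,b)$, splitting gives a triangle. Its arcs are short, so its sequence of stems is square-free. By Thue's lemma at least four paths $iji$ are legal, so some stem is strong. This is a contradiction.
\item If it is $(d,(l,a))$, splitting gives $[l,c\mid(l,a),\nu]$ and $[a,(d,\nu)\mid c,d]$. As $l$ is short, the first of these has the illegal pair $(l,(l,a))$. Splitting it gives $[a,(d,(l,\nu'))\mid d,(\nu',(l,a))]$, the mirror of $S_3$. The pair $((l,c),b)$ is symmetric.
\item If it is $((l,c),(l,a))$, then $a$ is always preceded by $d$. As $a$ is short, $dada$ and $dadl$ are illegal, and hence so are $ada$ and $adl$. As $d$ is short, $bdb$ is illegal. Then $w_2dw_1$ is weak, a contradiction.
\end{itemize}

\noindent\emph{Shape $S_2$.} The illegal pair involves $c$ or $a$ as a whole branch, since otherwise $a$ could only be followed by $a$. If it is $(c,(b,(c,d)))$, splitting gives $[b,(d,(c,\nu))\mid\nu,(b,(c,d))]$, which is $S_3$. The pair $((b,(a,d)),a)$ is symmetric. If it is $(c,a)$, we get $[b,(a,d)\mid a,\nu]$ and $[c,\nu\mid b,(c,d)]$. The first has the illegal pair $((a,d),a)$. Splitting it gives $[c,(\nu',(a,d))\mid(a,\nu'),(c,d)]$, the mirror of $X$.

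\medskip\noindent\emph{Shape $Y$.} By symmetry the illegal pair is $((a,c),(a,b))$. We get $[b,d\mid(a,b),\nu]$ and $[(a,c),\nu\mid c,d]$. The first has the illegal pair $(b,(a,b))$. Splitting it gives $[(a,c),(b,\nu')\mid c,(\nu',(a,b))]$, which is $X$.

\medskip
All cases are resolved, and the structure theorem is proved.\hfill$\square$

\section{Proofs of Lemmas}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{thue}(b)]
Suppose that $aba$ and $bcb$ are both omitted. Cutting before each $a$ gives blocks among $ac$, $abc$, $acb$ and $acbc$. To avoid squares, $acbc$ must be preceded by $abc$ and followed by $acb$. But $abc\,acbc\,acb$ contains $(bcac)^2$. So only three blocks occur, and by (a) the word contains $ac\cdot acb$, which begins with a square.

Now draw an arrow from $a$ to $b$ for each omitted $aba$. We have shown that there is no directed path through all three letters. Any three arrows contain such a path, and the listed pairs are the only ones that do not.
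\end{proof}

\begin{proof}[Proof of transfer lemma]
The word of labels is uniformly recurrent and contains all factors of $\tm$, so it has exactly these factors. By the existence of frequencies, there is $\ell>0$ such that $i_{j+k}-i_j=\ell k+o(k)$, uniformly in $j$.

Fix $\epsilon>0$. Let $k=3\cdot2^i+1$ be big, and put $m=\lceil(1+2\epsilon)\ell k\rceil$. Consider pairs $(y,d)$, where $y$ is a length-$k$ factor of $\tm$ and $d$ is an integer with $K<d\le\epsilon\ell k$. Say that a length-$m$ factor \emph{shows} $(y,d)$ if a mark at its position $d$ starts a run of $k$ marks labelled $y$. These marks are farther than $K$ from both ends, so this does not depend on the occurrence.

Every pair is shown by some factor, and each factor shows at most $\epsilon k+o(k)$ pairs. Hence $p(m)\ge(\ell-o(1))p_\tm(k)$. Since $p_\tm(k)=10(k-1)/3$, we get $\limsup p(m)/m\ge10/(3+6\epsilon)$.
\end{proof}

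\begin{proof}[Proof of gap lemma]
In (a), a factor with $n+Nu$ letters occurs twice at distance $N(u+v)>0$. The two occurrences can neither overlap nor abut. Thus $Nv>n$, that is, $v\ge1$.

For the other parts, let $V\ne V'$ be words with $|V|\ge|V'|$. Suppose that they have a common prefix and a common suffix whose lengths sum to at least $|V|$. Then $d=|V|-|V'|$ is positive. In $V'$ the prefix and suffix overlap in at least $d$ letters, and this overlap occurs twice in $V$ at distance $d$. So $V$ contains a square of period $d$.

For (b), extend the two paths backwards by the unique path $u$ from the start of the previous stem, and forwards by the unique path $u'$ to the end of the next stem. The results are distinct legal paths of $\Gamma$ with the same ends, so they spell distinct factors. These share a prefix of length $n+Nu$ and a suffix of length $n+Nu'$. If the longer of the given paths were shorter than 1, we would get a square.

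For (c), the words spelled by $v$ and $v'$ share a prefix and a suffix of length $n$. So the word spelled by $v$ contains a square of period $N(v-v')$, and $v$ is illegal. All its factors of length at most $N$ are factors of $\uu$, so $2N(v-v')>N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{three}]
If $s=0$ then $\uu$ is periodic, and if $s=1$ the arcs form a binary square-free word. So $s=2$, and there are four graphs.

In shape $Z$, the paths $yx$, $zy$ and $xyz$ are legal by Thue's lemma. By Lemma~\ref{gap}(a), the arcs $x$, $z$ and $y$ are long.

In shape $Z'$, the loop $x$ and one of $y,z$ are long, and the cycle through the other is legal.

Suppose there are two stems, each with a loop. The loops are long. The remaining cycle is legal when read from one of the stems, since otherwise the walk is periodic.

Finally, let the stems be $[c,d\mid a,b]$ and $[a,b\mid c,d]$, with $b$ and $d$ long. If $ac$ or $ca$ is legal, the remaining cycle has length at least 1. Otherwise $bcb$ is legal and $c$ is long.
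\end{proof}

\begin{proof}[Proof of deletion lemma]
(a) Let $S$ be the total length. First suppose that $z\ge1$. If $f+y\ge1$, then $S\ge z+(f+y)+(x+g+q)\ge3$. Otherwise $x\ge1$ by (i), and $S>5/2$ because $fygq$ is a cycle.

Now let $z<1$. As $z$ is legal, Lemma~\ref{gap}(c) gives $y+g\ge\min(1,z+1/2)$. If $x\ge1$, then $S\ge x+(f+z)+(y+g)\ge5/2$. Otherwise $f+y\ge1$, so $S\ge2+z$. Also $S\ge2+y$, so we may assume that $y,z<1/2$. Then $y+g-z\ge1/2$, and Lemma~\ref{gap}(c) gives
\begin{equation}\label{shift}
z+q+x-y\ge1/2.
\end{equation}
Under (ii) we get $S=(f+y)+(y+g)+(z+q+x-y)\ge5/2$. Under (iii) we get $S=(f+z)+(z+q+x)+(y+g-z)\ge5/2$.

(b) The remaining graph has shape $Z'$ or $Z$. In shape $Z'$, two applications of Lemma~\ref{gap}(b) and the remaining legal cycle give length at least 3. In shape $Z$, one of $f+z$ and $x+g$ is at least 1 by Lemma~\ref{gap}(b). The cycles are legal and (i) and (ii) hold, so (a) or its mirror form applies.

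Deleting an arc from a scheme of shape $Y$ leaves shape $Z$ with $q=0$. Parts (a) and (b) of the gap lemma give $f+z,\ x+g,\ f+y+g\ge1$, as well as (i) and (ii). The proof of (a) then uses Lemma~\ref{gap}(c) only for (\ref{shift}). Now $x$ and $z$ are parts of cycles from the stem to itself, and are paths of $\Gamma$. So is $y$, unless in $\Gamma$ its cycle meets the join before the fork. In that event $z+q+x-y$ is the length of a cycle of $\Gamma$, and (\ref{shift}) still holds.
\end{proof}

\begin{proof}[Proof of weak path lemma]
By (\ref{P}), we have $P(t)\ge3+\eta+4t$ as long as no weak path is shorter than $t$. So a weak path exists, and the least length $\Delta$ of one satisfies $3+\eta+4\Delta<\frac{10}3(1+\Delta)$. Thus $\Delta<\frac12-\frac32\eta\le\frac12-\eta$.
\end{proof}

\begin{proof}[Proof of triangle lemma]
The arcs are short, so the sequence of stems is a ternary square-free word. Throughout, $i,j,k$ are distinct. If this word omits $iji$ and $kjk$, we mark the stems and apply Remark~\ref{relabel}. We show that the other possibilities in Thue's lemma cannot occur. In these, no stem is weak.

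Put
\[
\lambda_i=1+w_i,\qquad\Lambda=\lambda_0+\lambda_1+\lambda_2,\qquad\lambda_{ij}=1+w_i+e_{ij}+w_j,\qquad h_{ij}=\lambda_{ij}-\Lambda/2.
\]
Then $\eta=L-3$ is the sum of the six numbers $h_{ij}$. The path $ijk$ is legal and $e_{ik}$ is short, so by Lemma~\ref{gap}(b),
\[
h_{ij}+h_{jk}=e_{ij}+w_j+e_{jk}-1\ge0.
\]
Adding suitable instances of this inequality gives
\begin{equation}\label{eta}
\eta\ge0,\qquad\eta+h_{ij}\ge0,\qquad\eta\ge h_{ij}+h_{ji},\qquad\eta+2h_{ij}\ge h_{ij}+h_{ji}.
\end{equation}
If $iji$ is legal, Lemma~\ref{gap}(a) gives $e_{ij}+w_j+e_{ji}\ge1$, that is,
\begin{equation}\label{back}
h_{ij}+h_{ji}\ge\lambda_i-\lambda_k.
\end{equation}

Suppose that $m\ge1+t_0$ and no weak path is shorter than $m-1$. Then $E=P(m-1)-3m$ satisfies
\[
E\ge\eta+\sum_{w_i\text{ strong}}\max(m-\lambda_i,0).
\]
Since $n$ is large, $3E<m$. We contradict this in each case.

\emph{At most one word $iji$ is omitted.} Two stems, say $w_i$ and $w_j$, are strong. Let $m=\Lambda/2+h$ be the least of the six numbers $\lambda_{01},\lambda_{10},\ldots$. Then
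\[
E\ge\eta+\tfrac12(2m-\lambda_i-\lambda_j)=\eta+h+\lambda_k/2.
\]
By (\ref{eta}) and (\ref{back}), $\eta+h\ge0$ and $\eta\ge(\lambda_i+\lambda_j)/2-\lambda_k$. Hence
\[
3E\ge\eta+h+\tfrac32\lambda_k\ge\Lambda/2+h=m.
\]

\emph{The omitted words are $iji$ and $jij$.} Then $w_k$ is strong. The paths $ij$ and $ji$ have only one left extension, so they are neutral. Let $m=\Lambda/2+h$ be the least of $\lambda_{ik},\lambda_{ki},\lambda_{jk},\lambda_{kj}$, say one of the first two. Both $kik$ and $kjk$ are legal, so $\eta+2h\ge\lambda_k-\lambda_j$ and $\eta\ge\lambda_k-\lambda_i$. Since $E\ge\eta+m-\lambda_k$,
\[
3E-m\ge3\eta+2h+\lambda_i+\lambda_j-2\lambda_k\ge0.
\]

\emph{The omitted words are $iji$ and $iki$.} Split the neutral stems $w_j$ and $w_k$. By Remark~\ref{rule}, we get a triangle with short arcs, whose stems are $w_i$ and the paths $jk$ and $kj$. It satisfies the hypothesis on $t_0$. Since $jkjk$ and $kjkj$ are illegal, it falls under the previous case.
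\end{proof}

\begin{proof}[Proof of three arc lemma]
Let $q$ be the stem, $f$ the edge between the forks, and $g$ the edge between the joins. The bispecial paths using no arc are $q$, $gq$, $qf$ and $gqf$. By Thue's lemma, any two distinct arcs occur consecutively. So these paths have $\mu$-values $1,0,0,0$ in shape $Z$, and $0,1,1,-1$ in shape $Z'$.

Split them in this order. The result has $s=3$, and has one stem for each of $x,y,z$. This stem is the cycle through that arc, read from $q$ to $q$, and extended on each side for as long as the two possible neighbouring cycles agree. Consecutive stems overlap in $q$, so we have a triangle whose arcs have length at most 0.

A path through two of its stems contains two legal cycles, so it is longer than 1. In shape $Z'$ it also contains the edges $g$, $q$ and $f$ of $\Gamma$, so it is at least as long as the weak path $gqf$. The triangle lemma applies.
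\end{proof}

\begin{proof}[Proof of four arc lemma]
(a) Let $u$ denote any word in the arcs, possibly empty. As $a$ is short, $auau$ and $buau$ are illegal. As $c$ is short, $ucuc$ and $ucud$ are illegal. In particular, $ba$ and $cd$ are illegal. As $b$ is short, $ab$ could only be followed by $a$. As $d$ is short, $dc$ could only be preceded by $c$. So $ab$ and $dc$ are illegal too, and the walk alternates between $\{a,b\}$ and $\{c,d\}$.

Mark the arcs $a$, $b$ and $d$. A square in the labels would come from a square in the arcs, or from a path $ucu$ followed by $c$ or $d$. So the labels are square-free. They omit $dad$, which would extend to $adad$ or $bdad$. They omit $bab$, which would come from $bcacb$. Now apply Remark~\ref{relabel}.

(b) Let $w$ be the stem. If both trees are balanced and all arcs are short, there are no parallel arcs, so the shape is $Y$.

\emph{Shape $Y$.} Let $f_1,f_2$ lead to $(a,b),(c,d)$, and let $g_1,g_2$ come from $(a,c),(b,d)$. By the deletion lemma, each arc has length at most $1/2+\eta$. Each cycle has length at least 1, so $f_i+g_j\ge1/2-\eta$ for all $i,j$. The path given by the weak path lemma is therefore some $wf_i$ or $g_jw$. By symmetry, let it be $wf_1$.

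Then $f_1<1/2-\eta$, so $f_1+a<1$ and $f_1+b<1$. By Lemma~\ref{gap}(a), $ca$ and $db$ are illegal. By Lemma~\ref{gap}(b), $f_2+c\ge1$, so $f_2>f_1$.

Split $w$, and then $wf_1$. We get a triangle with stems $g_1w$, $g_2w$ and $wf_2$. Its arcs have lengths $0$, $0$, $c$, $d$, $f_1+a$ and $f_1+b$, so all are short. It is valid from $f_1$, and every path through two stems contains $f_1$ or $f_2$. The triangle lemma applies.

\emph{Other shapes.} All arcs are short. By mirror symmetry, let the leaving tree be $(a,(b,(c,d)))$. Since $w$ is strong, $a$ is somewhere preceded by an arc from its own half of the entering tree. Since $a$ is short, that arc does not pass through the join at which $a$ ends. So $a$ has depth three in the entering tree. Symmetrically, the leaf of depth one in the entering tree is $c$ or $d$; call it $c$. The shape is thus $S_1$ or $S_2$. By (a), it remains to rule out $S_2$.

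In $S_2$, let $f_1,f_2$ be the successive edges between forks, and $g_2,g_1$ the successive edges between joins. Shortness makes $da$, $cd$ and $adc$ illegal. As $w$ is strong, $cb$, $ba$ and $ca$ are legal.

We claim that $b$ is somewhere preceded by $a$ or $d$. Suppose not. Then $d$ occurs only within $cbdc$, and $a$ is always followed by $c$. The paths $bcb$, $aca$ and $dca$ are illegal, since they extend to $cbcb$, $acac$ and $dcac$, and $a$ is short. So the walk is a concatenation of $cba$, $cbd$ and $cbca$. By Thue's lemma it contains $cba\cdot cbca\cdot cbd$. This contains $ucud$ with $u=acb$, although $c$ is short. The claim follows. By mirror symmetry, $b$ is somewhere followed by $c$ or $d$.

Lemma~\ref{gap}(a) now gives
\[
f_2+c\ge1,\qquad a+g_2\ge1,\qquad f_1+b\ge1,\qquad b+g_1\ge1.
\]
Apply Lemma~\ref{gap}(b) to the short arcs $d$, $a$ and $c$ and the legal paths parallel to them. This gives
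\[
c+a\ge1,\qquad f_1+f_2+d\ge1,\qquad d+g_2+g_1\ge1.
\]
The seven inequalities add up to $2L\ge7$, contradicting $L<10/3$.
\end{proof}

\section{Consequences and open problems}

By the main theorem, no square-free word has complexity $3n+O(1)$, although the bound $3n$ can be met at any one length. In particular, every word of complexity $3n+1$ contains a square. This is the case after those treated in \cite{cdl} and \cite{currie}.

\begin{problem}
Find the least critical exponent of an infinite word with factor complexity $3n+1$.
\end{problem}

The structure theorem does not describe all words at which the constant $10/3$ is attained.

\begin{problem}
Does every uniformly recurrent square-free word with linear growth constant $10/3$ have a Thue--Morse marking? Is $10/3$ isolated among the linear growth constants of square-free words?
\end{problem}

Over three letters, Theorems~\ref{main} and~\ref{sharp} determine the least value of $p(n)$ only up to an additive constant. It equals $3n$ when $n$ is a power of 2, but it equals 10 when $n=3$.

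\begin{problem}
For which $n$ does some infinite ternary square-free word have exactly $3n$ factors of length $n$?
\end{problem}

\end{document}
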